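\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
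\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\title[The universal semisimple deformation]
{The universal semisimple deformation of a contraction algebra:
smoothness, free discriminant, and generic fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16S80, 14E30; Secondary 32S25, 16E40, 16K20}
\keywords{Contraction algebra, semisimple deformation, Gopakumar--Vafa
invariant, free divisor, monodromy, quaternion algebra}

\begin{document}
\begin{abstract}
The contraction algebra $A$ of a threefold flop deforms to a semisimple
algebra $S$ prescribed by its Gopakumar--Vafa invariants $n_\beta$. We
describe the space of all these deformations for every flop over a compound
Du Val point, with any number of curves and with singular source allowed.
The orbit closure of $S$ is smooth at $A$, although the scheme of algebra
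structures need not be. Its non-semisimple locus is a free divisor, whose
branches we list together with their general fibres. We also compute the
generic fibre without extending scalars: its Galois group is
$\prod_\beta\mathfrak S_{n_\beta}$, and the block of class $\beta$ has index
two if $\beta$ is even and is split otherwise. For the potential
$x^3+xy^3+y^n$ with $n\ge5$ there are four branches, the group is
$\mathfrak S_7\times\mathfrak S_{n-1}$, and the blocks of size two come from
one quaternion division algebra.
\end{abstract}
\maketitle

\section{Introduction}

A threefold flop has a finite-dimensional contraction algebra $A$ \cite{DW},
and its Gopakumar--Vafa (GV) invariants prescribe a semisimple algebra $S$ of
the same dimension. A question of Wemyss is whether $A$ deforms to $S$ and to
no other semisimple algebra. Types $A$ and $D$ were settled in \cite{JS}. For
the $E_6$ algebras
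\[
 A_p=\Jac\bigl(x^3+xy^3+p(y)\bigr),\qquad 4\le n=\ord p<\infty,
\]
deformations were constructed in \cite{SS} under nilpotence and dimension
hypotheses. Pan \cite[Theorems~1.1, 1.2 and~3.1]{Pan} removed these
hypotheses. He found a one-parameter deformation which splits over the Puiseux
field into $7$, $n-1$ and $1$ blocks of sizes $1$, $2$ and $3$ (with $6$ in
place of $7$ when $n=4$), and he showed that no other semisimple target occurs.

The closest general results are due to Karmazyn--Pan \cite[Theorem~C]{KP} for
one curve and to Bi \cite[Theorem~1.2]{Bi} for several. Building on Hua--Toda
\cite{HT}, they answer the question for flops of smooth threefolds, by showing
that the scheme of algebra structures is smooth at $A$.

These theorems identify the general fibre over an algebraically closed field.
We determine the locus of semisimple fibres in the universal family, and the
generic fibre of that family over its own function field. We also allow the
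threefold to be singular, in which case the smoothness theorem of \cite{KP,Bi}
fails (Example~\ref{ex:singular}) and needs a replacement.

We work over $\C$. A \emph{flop} means a projective crepant birational
morphism from a normal threefold to a complete local compound Du Val
singularity which is an isomorphism away from the closed point. Let $I$ index
its exceptional curves, and let $A$ be its contraction algebra. For
$\beta\in\mathbb N^I$, let $n_\beta$ be the number of $(-1,-1)$-curves of
class $\beta$ in a general deformation; the precise definition is
\eqref{eq:gv}. For a smooth threefold these are the GV invariants
\cite{BKL,NW}. We call $\beta$ a \emph{class} if $n_\beta>0$, and put
\[
 |\beta|=\sum_i\beta_i,\qquad N=\sum_\beta n_\beta,\qquad
 S=\prod_\beta\Mat_{|\beta|}(\C)^{n_\beta},\qquad d=\dim A.
\]
Let $\cM_d$ be the scheme of associative multiplications on $\C^d$ with a
fixed unit, and let $G\subset\mathrm{GL}_d$ be the stabilizer of that unit.
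Write $O_S$ for the $G$-orbit of $S$.

\begin{theorem}\label{thm:smooth}
For every flop, $[A]$ is a smooth point of $\overline{O_S}$, and
$\dim Z(A)=N$. For a flat deformation $\widetilde A$ of $A$ over a complete
noetherian local $\C$-algebra, the following are equivalent:
\begin{enumerate}[label=\rm(\roman*)]
\item $\widetilde A$ is classified by a map to $\overline{O_S}$;
\item every central element of $A$ lifts to a central element of
$\widetilde A$;
\item $\widetilde A$ is obtained by deforming the classifying arc of the flop
(see Section~\ref{ss:universal}).
\end{enumerate}
\end{theorem}

Let $B$ be the analytic germ of $\overline{O_S}$ at $[A]$, and let $\A$ be the
tautological algebra on it. We call $\A$ the \emph{universal semisimple
deformation}, since every deformation of $A$ to $S$ is induced from it. For a
smooth threefold, $B$ is the whole germ of $\cM_d$ by \cite{KP,Bi}. Orbits of
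semisimple algebras are open, so the \emph{discriminant}
$\Delta=B\setminus O_S$ is the locus of non-semisimple fibres.

Let $\Xi_t$ be the path algebra of the quiver with arrows $a:1\to2$ and
$a^*:2\to1$, modulo
\[
 aa^*a=ta,\qquad a^*aa^*=ta^*.
\]
It has dimension six, and $\Xi_t\cong\C\times\C\times\Mat_2(\C)$ for $t\ne0$.
Let $\Xi(m,m')$ be the algebra Morita equivalent to $\Xi_0$ whose simple
modules have dimensions $m$ and $m'$. Recall that a reduced hypersurface is a
\emph{free divisor} if the vector fields tangent to it form a free module
\cite{Saito}.

\begin{theorem}\label{thm:disc}
The discriminant $\Delta$ is a free divisor, and the module of vector fields
tangent to it is generated by the Lie algebra of $G$. Its irreducible branches
are exactly the following.
\begin{enumerate}[label=\rm(\roman*)]
\item One branch $\Delta_\beta$ for each class with $n_\beta\ge2$. Its general
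fibre is obtained from $S$ by replacing $\Mat_{|\beta|}(\C)^2$ with
$\Mat_{|\beta|}(\C[x]/(x^2))$.
\item One branch $\Delta_{\beta,\gamma}$ for each unordered pair of classes,
possibly equal, whose sum is a class. Its general fibre is obtained from $S$
by replacing
$\Mat_{|\beta|}(\C)\times\Mat_{|\gamma|}(\C)\times\Mat_{|\beta+\gamma|}(\C)$
with $\Xi(|\beta|,|\gamma|)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:generic}
Let $K$ be the field of meromorphic functions on the germ $B$. Then
$\A\otimes K\cong\prod_\beta S_\beta$, where $S_\beta$ is central simple of
degree $|\beta|$ over a field $K_\beta$ with $[K_\beta:K]=n_\beta$. Moreover:
\begin{enumerate}[label=\rm(\roman*)]
\item the joint normal closure of the fields $K_\beta$ has Galois group
$\prod_\beta\mathfrak S_{n_\beta}$ over $K$;
\item $S_\beta\cong\Mat_{|\beta|}(K_\beta)$ if $\beta\notin2\Z^I$, while
$S_\beta$ is a matrix algebra over a quaternion division algebra if
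$\beta\in2\Z^I$.
\end{enumerate}
\end{theorem}

Thus the GV invariants are the degrees of the centres of the generic blocks.
They also determine the Galois group, the indices and the list of branches.
Corollary~\ref{cor:E6} spells this out for the algebras $A_p$. We do not
classify the fibres in codimension two or more, nor the other components of
$\cM_d$ through $[A]$ when the threefold is singular.

We use the universal contraction algebra of Karmazyn \cite{Kar}, and we
perturb arcs as in Bryan--Katz--Leung \cite{BKL}. Square presentations of the
universal algebra and its cocentre are the main tool of \cite{KP,Bi}. Our
additional step is to apply such presentations to the Hochschild complex,
which transfers versality from one line to every arc. The models for
Theorem~\ref{thm:disc} are the free discriminants of Saito, Looijenga and
Damon \cite{Saito,Loo,Damon}, and the use of a group action follows
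Buchweitz--Mond \cite{BM}.

The plan is as follows. Section~\ref{sec:universal} sets up the universal
algebra. Sections~\ref{sec:smooth}, \ref{sec:disc} and~\ref{sec:generic} prove
the three theorems in order. Section~\ref{sec:E6} returns to the $E_6$ family.

\section{The universal contraction algebra}\label{sec:universal}

\subsection{Three facts about roots}

Let $\Phi$ be an ADE root system of rank $r$ with Cartan space $\fh$ and
simple roots $I\sqcup J$. Write $\Phi_J$ and $W_J$ for the subsystem and Weyl
group generated by $J$. For a root $\alpha$, let $\bar\alpha\in\Z^I$ be its
vector of coefficients at $I$. By \eqref{eq:gv} below, the classes are exactly
the nonzero vectors $\bar\alpha$ with $\alpha>0$.

\begin{lemma}\label{lem:roots}
\begin{enumerate}[label=\rm(\roman*)]
\item The roots of a given class form one $W_J$-orbit.
\item If $\beta$, $\gamma$ and $\beta+\gamma$ are classes, then the pairs of
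roots $(\alpha,\alpha')$ of classes $\beta,\gamma$ with
$\alpha+\alpha'\in\Phi$ form exactly one $W_J$-orbit.
\item If $\gamma\in\Z^I$ and $2\gamma$ is a class, then $\gamma$ is a class.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak s_\beta$ be the sum of the root spaces of class $\beta$.
Kostant \cite{Kos} proves that it is irreducible under the Levi subalgebra of
$J$, and that
$[\mathfrak s_\beta,\mathfrak s_\gamma]=\mathfrak s_{\beta+\gamma}$. Its
weights pair with $\Phi_J$ in $\{0,\pm1\}$, so it is minuscule. This gives (i)
and the existence of a pair in (ii).

For such a pair and $\rho\in\Phi_J$, both $s_\rho\alpha$ and $\alpha'$ are
positive roots. Hence
\[
 -1\le(s_\rho\alpha,\alpha')=-1-(\alpha,\rho)(\alpha',\rho).
\]
So no wall of $W_J$ strictly separates $\alpha$ from $-\alpha'$, and one
element of $W_J$ makes both of them dominant. By (i), the resulting pair
depends only on $\beta$ and $\gamma$.

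For (iii), the roots with $\bar\alpha\in\mathbb Q\gamma$ form a parabolic
subsystem with simple roots $J\cup\{\alpha_0\}$. These are part of a basis of
the root lattice, so $\bar\alpha_0$ is primitive and $\gamma=k\bar\alpha_0$
for an integer $k$. Building a root of class $2k\bar\alpha_0$ by adding one
simple root of the subsystem at a time, we pass through a root of class
$k\bar\alpha_0$.
\end{proof}

Put $H=\fh/W_J\cong\C^r$. For a class $\beta$ set
\[
 \delta_\beta=\prod_{\bar\alpha=\beta}\alpha\in\C[H],\qquad
 D_\beta=\{\delta_\beta=0\},\qquad D=\bigcup_\beta D_\beta.
\]
Each $\delta_\beta$ is irreducible by Lemma~\ref{lem:roots}(i). For
$\lambda\in\fh$, let $\Phi_\lambda$ be the system of roots vanishing at
$\lambda$, with the induced positive roots. We call its rank the \emph{rank}
of $[\lambda]\in H$. The points of rank $s$ have codimension $s$.

\subsection{The universal family and its arcs}\label{ss:universal}

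Let $\Spec R_H\subset\C^3\times H$ be the pullback to $H$ of the semiuniversal
deformation of the Kleinian singularity of type $\Phi$. We use the following
standard properties of its simultaneous partial resolution $Y_H\to\Spec R_H$;
see \cite{Slo,Pin,KM} and \cite[\S2]{BKL}.
\begin{enumerate}[label=(U\arabic*)]
\item The morphism is projective, its fibres have dimension at most one, and
the derived pushforward of $\cO$ is $\cO$. It is equivariant for a positive
grading of $R_H$. The variety $Y_H$ is smooth, and $Y_H\to H$ is a versal
deformation of its central fibre $Y_0$, the partial resolution retaining the
curves $I$.
\item The exceptional curves over $[\lambda]$ correspond to the simple roots
$\alpha$ of $\Phi_\lambda$ outside $\Phi_J$. There are globally generated line
bundles $L_i$, $i\in I$, with degree $\bar\alpha_i$ on the curve $\alpha$.
\item Suppose that $\Phi_\lambda$ has type $A_k$ and is disjoint from
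$\Phi_J$. Near the exceptional curves over $[\lambda]$, the family is the
standard simultaneous resolution of $uv=\prod_{j=0}^k(x-t_j)$, where the
$t_i-t_j$ are reduced equations of the root hyperplanes through $\lambda$.
\end{enumerate}

Following Van den Bergh \cite[\S3]{VdB}, form extensions
$0\to\cO^{\oplus r_i}\to\cV_i\to L_i\to0$ from homogeneous generators of
$H^1(L_i^{-1})$. Then $\cV=\cO\oplus\bigoplus_i\cV_i$ is a tilting bundle. With
$e$ and $e_i$ the projections to its summands, put
\[
 \Lambda_H=\End(\cV),\qquad A_H=\Lambda_H/\Lambda_He\Lambda_H.
\]
Since $\cV^\vee\otimes\cV$ has no higher cohomology, $\Lambda_H$ commutes with
base change on $H$ and is flat over $\C[H]$. Being graded and bounded below,
it is free. The algebra $A_H$ also commutes with base change. It is finite
over $\C[H]$ by graded Nakayama.

The bundles $\cV_i$ are globally generated with $H^1(\cV_i^\vee)=0$, and
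remain so after base change. Over a complete local base, such a bundle is a
sum of copies of $\cO$ and of one indecomposable bundle for each exceptional
curve, the multiplicity being its degree on that curve \cite[\S3.5]{VdB}.
Therefore:
\begin{enumerate}[label=(U\arabic*),start=4]
\item The simple modules of the fibre of $A_H$ at $[\lambda]$ correspond to
the curves $\alpha$ in (U2), and $e_i$ has rank $\bar\alpha_i$ on them. In
particular $A_H$ has support $D$. The pullback of $A_H$ along a curve germ in
$H$ is Morita equivalent to the contraction algebra of the pulled-back
threefold.
\end{enumerate}

Put $T=\C[[z]]$. An \emph{arc} is a map $\mu:\Spec T\to H$ with $\mu(0)=0$
whose image is not contained in $D$. We write $\Lambda_\mu$ and $A_\mu$ for
the pullbacks. By Reid \cite[Theorem~1.14]{Reid} and Pinkham \cite{Pin}, a
general hyperplane section exhibits any flop as the completed pullback of some
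$Y_H$ along an arc, called its \emph{classifying arc}. Then
\begin{equation}\label{eq:gv}
 A=A_\mu,\qquad n_\beta=\ord_z(\delta_\beta\circ\mu).
\end{equation}
Some authors use the opposite algebra, which affects none of our statements.
A \emph{deformation} of $\mu$ over a complete local ring $\Gamma$ is a map
$\tilde\mu:\Spec\Gamma[[z]]\to H$ reducing to $\mu$. It need not send $z=0$ to
the origin.

\section{Smoothness of the semisimple component}\label{sec:smooth}

\subsection{A test line}

At each of the finitely many singular points of $Y_0$, the differential of
$Y_H\to H$ has corank one. Choose a line through $0\in H$ which is transverse
to the images of these differentials and contains a point of rank zero. Remove
from it the nonzero points of positive rank, and call the result the
\emph{test line}.

In this subsection only, $X$, $R$, $\Lambda$ and $A$ denote the restrictions
of $Y_H$, $R_H$, $\Lambda_H$ and $A_H$ to the test line. Thus $X$ is a smooth
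small resolution of an affine hypersurface $\Spec R=\{F=0\}$ with one singular
point $o$, and $\omega_X\cong\cO_X$. Let $C$ be the exceptional curve,
$U=X\setminus C$ and $\fa=\Lambda e\Lambda$. For an $R$-module $M$, let
$M_{\rm tor}$ be the submodule of elements supported at $o$.

\begin{lemma}\label{lem:inj}
Multiplication $\Lambda e\otimes_Re\Lambda\to\fa$ is an isomorphism.
\end{lemma}

\begin{proof}
This is clear away from $o$, so localize there. Put $V=H^0(X,\cV)$. Both $V$
and $\Lambda=\End_R(V)$ are maximal Cohen--Macaulay \cite[\S3.2]{VdB}. Since
$\Ext^1_R(V,V)$ has finite length, the depth lemma shows that it vanishes. The
two-periodic resolution given by a matrix factorization of $V$ identifies the
kernel of $V\otimes_RV^\vee\to\End_R(V)$ with $\Ext^1_R(V,V)$.
\end{proof}

We shall use the following criterion several times \cite[Theorem~22.5]{Mat}.
Let $\Gamma\to\Gamma'$ be a local map of noetherian local rings, and let
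$\phi:M\to M'$ be a map of finite $\Gamma'$-modules with $M'$ flat over
$\Gamma$. Then
\begin{equation}\label{eq:criterion}
 \phi\otimes_\Gamma\Gamma/\mathfrak m\text{ is injective}
 \ \Longrightarrow\
 \phi\text{ is injective with $\Gamma$-flat cokernel.}
\end{equation}

Let $\widetilde X$ be a deformation of $X$ over $\C[\eps]/(\eps^2)$. The
tilting bundle lifts uniquely. Its endomorphisms form a flat deformation
$\widetilde\Lambda$ of $\Lambda$, with corner
$\widetilde R=H^0(\cO_{\widetilde X})$. By Lemma~\ref{lem:inj} and
\eqref{eq:criterion}, the algebra $A(\widetilde X)=\widetilde\Lambda/(e)$ is a
flat deformation of $A$.

\begin{proposition}\label{prop:test}
For the test line:
\begin{enumerate}[label=\rm(\roman*)]
\item every first-order deformation of $A$ has the form $A(\widetilde X)$;
\item the map $R\to Z(A)$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $H_*(\Lambda,-)$ and $H^*(\Lambda,-)$ for Hochschild homology and
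cohomology with coefficients. We have
$H_i(\Lambda,\Lambda e\otimes^{\mathbf L}_Re\Lambda)=\HH_i(R)$, so
Lemma~\ref{lem:inj} gives surjections $\HH_i(R)\to H_i(\Lambda,\fa)$ for
$i=0,1$. Their composites with the maps to $\HH_i(\Lambda)$ are isomorphisms
over $U$. The modules $\HH_0(R)=R$ and $\HH_1(R)=\Omega_R$ have depth at least
two at $o$, since $\Omega_R$ has projective dimension one. Thus they equal
their modules of sections over $U$, and restriction to $U$ splits the
composites:
\[
 \HH_i(\Lambda)=\HH_i(R)\oplus\HH_i(\Lambda)_{\rm tor},\qquad
 H_i(\Lambda,\fa)=\HH_i(R)\qquad(i=0,1).
\]
The long exact sequence of $0\to\fa\to\Lambda\to A\to0$ now gives
\begin{equation}\label{eq:tors}
 \HH_i(\Lambda)_{\rm tor}\xrightarrow{\ \sim\ }H_i(\Lambda,A)\qquad(i=0,1).
\end{equation}
Derived invariance and the Hochschild--Kostant--Rosenberg theorem give
$R$-linear isomorphisms
$\HH_i(\Lambda)\cong H^0(\Omega^i_X)\oplus H^1(\Omega^{i+1}_X)$; see
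\cite{BH}. Hence the spaces in \eqref{eq:tors} have dimension
$h^1(\Omega_X^{i+1})$.

The algebra $\Lambda$ is $3$-Calabi--Yau \cite[Proposition~3.3.1]{Gin}, so
$H^2(\Lambda,M)\cong H_1(\Lambda,M)$ naturally in the bimodule $M$
\cite{VdBdual}. Since $\Omega_X^2$ is isomorphic to the tangent sheaf
$\Theta_X$, we obtain an isomorphism
\begin{equation}\label{eq:H2}
 \HH^2(\Lambda)_{\rm tor}\xrightarrow{\ \sim\ }H^2(\Lambda,A)
\end{equation}
of spaces of dimension $h^1(\Theta_X)$.

The construction $\widetilde X\mapsto\widetilde\Lambda$ defines a linear map
$\theta:H^1(\Theta_X)\to\HH^2(\Lambda)$. Its image is torsion, because
$\widetilde X$ and its bundle are trivial deformations over affine open subsets
of $U$. Since $C$ has codimension two and $H^2(\Theta_X)=0$, there is an exact
sequence, familiar from the theory of small resolutions \cite{FL},
\begin{equation}\label{eq:local}
 0\to H^1(X,\Theta_X)\to H^1(U,\Theta_U)\to H^2_C(X,\Theta_X)\to0.
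\end{equation}
If $\widetilde\Lambda$ is trivial, then so are its corner $\widetilde R$ and
the restriction of $\widetilde X$ to $U$. Thus $\theta$ is injective, and by
counting dimensions its image is $\HH^2(\Lambda)_{\rm tor}$.

For (i), regard first-order deformations of $A$ as square-zero extensions of
$A$ by $A$. The pullback of $A(\widetilde X)$ to $\Lambda$ is the pushout of
$\widetilde\Lambda$ along $\Lambda\to A$. By \eqref{eq:H2}, these pullbacks
exhaust $H^2(\Lambda,A)$. It remains to note that
\begin{equation}\label{eq:pullback}
 \text{pullback of extensions along $\Lambda\to A$ is injective.}
\end{equation}
Indeed, a homomorphism from $\Lambda$ to an extension of $A$ which lifts the
quotient map sends $\fa=\fa^2$ into the square of a square-zero ideal. It
therefore factors through $A$ and splits the extension.

For (ii), Schlessinger's theorem \cite{Sch} identifies the middle term of
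\eqref{eq:local} with the space $T^1_R=R/(\partial F)$ of first-order
deformations of $R$. By formal duality, the last term is dual to
$H^1(\Omega_X^1)$. The algebra $A$ is symmetric, because the stable category of
maximal Cohen--Macaulay modules at $o$ is $2$-Calabi--Yau and $2$-periodic.
Using \eqref{eq:tors} with $i=0$, we get
\[
 \dim T^1_R/H^1(\Theta_X)=h^1(\Omega^1_X)=\dim\HH_0(A)=\dim Z(A).
\]
Suppose that $g\in R$ maps to zero in $A$. Then $g$ is null-homotopic on a
matrix factorization $\varphi$ of $V$, say $g=\varphi\psi+\psi\varphi$, and so
$(\varphi+\eps\psi)^2=F+\eps g$. The obstruction to lifting $V$ is supported at
$o$, so $V$ lifts to the hypersurface $F+\eps g=0$. As $\Ext^1_R(V,V)=0$, the
endomorphisms of the lift form a flat deformation of $\Lambda$. It is trivial
over affine open subsets of $U$, so it lies in the image of $\theta$. Taking
corners shows that the class of $g$ in $T^1_R$ lies in $H^1(\Theta_X)$. Thus
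the image of $R$ in $Z(A)$ surjects onto $T^1_R/H^1(\Theta_X)$, which proves
(ii).
\end{proof}

\subsection{Transfer to an arbitrary arc}

Call a finite module $Q$ over the local ring of $H$ at $0$
\emph{determinantal} if it is the cokernel of a square matrix whose
determinant vanishes only on $D$. Such a matrix stays injective along every
arc. By \eqref{eq:criterion}, for every deformation $\tilde\mu$ of an arc over
$\Gamma$,
\begin{equation}\label{eq:tor}
 \Tor_1(Q,\Gamma[[z]])=0,\qquad \tilde\mu^*Q\text{ is finite free over }\Gamma.
\end{equation}

\begin{lemma}\label{lem:transfer}
The module $A_H$ is determinantal at $0$. Let $\phi:M\to A_H^{\oplus m}$ be a
map of finite $\C[H]$-modules whose restriction to the test line is injective
at $0$. Then $\tilde\mu^*\phi$ is injective with $\Gamma$-free cokernel, for
every deformation $\tilde\mu$ of every arc.
\end{lemma}

\begin{proof}
Localize at the origin, and let the test line be $y_1=\dots=y_{r-1}=0$. A
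finite module supported on $D$ and flat over $\C[y_1,\dots,y_{r-1}]$ has depth
at least $r-1$, so it is determinantal by the Auslander--Buchsbaum formula.
Apply \eqref{eq:criterion} over $\C[y_1,\dots,y_{r-1}]$, first to
$\Lambda_He\otimes_{R_H}e\Lambda_H\to\Lambda_H$, using Lemma~\ref{lem:inj}. This
shows that $A_H$ is flat over that ring. A second application shows that
$\phi$ is injective with flat, hence determinantal, cokernel. Now use
\eqref{eq:tor}.
\end{proof}

\begin{proposition}\label{prop:versal}
Let $\mu$ be any arc.
\begin{enumerate}[label=\rm(\roman*)]
\item For every deformation $\tilde\mu$, the algebra $A_{\tilde\mu}$ is a flat
deformation of $A_\mu$, and $Z(A_{\tilde\mu})\to Z(A_\mu)$ is surjective.
\item Every first-order deformation of $A_\mu$ in which $z$ has a central lift
is isomorphic to $A_{\mu+\eps v}$ for some $v\in T^r$.
\end{enumerate}
\end{proposition}

\begin{proof}
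(i) Flatness is \eqref{eq:tor}. Choose module generators $a_1,\dots,a_m$ of
$A_H$, and consider
\[
 A_H/(R_H\cdot1)\longrightarrow A_H^{\oplus m},\qquad a\longmapsto([a,a_j])_j.
\]
This map is injective on the test line by Proposition~\ref{prop:test}(ii), and
hence along $\mu$ by Lemma~\ref{lem:transfer}. So $Z(A_\mu)$ is the image of
$R_H\otimes T$, and its elements lift centrally.

(ii) Resolve $\Lambda_H$ by finite free modules over the noetherian ring
$\Lambda_H\otimes_{\C[H]}\Lambda_H^{\rm op}$, and take homomorphisms to $A_H$.
This gives a complex $(\mathsf C^\bullet,\partial)$ whose terms are finite sums
of copies of $A_H$. The resolution splits over $\C[H]$, so
$\mu^*\mathsf C^\bullet$ computes the Hochschild cohomology
$H^*_T(\Lambda_\mu,A_\mu)$ relative to $T$. As $\Lambda_\mu$ is $T$-free,
$H^2_T(\Lambda_\mu,A_\mu)$ classifies square-zero extensions of $T$-algebras.

Fix a $\C[H]$-basis of $\Lambda_H$, and differentiate the structure constants
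with respect to the $r$ coordinates of $H$. After projection to $A_H$ and
comparison with the bar resolution, this gives cocycles
$c_1,\dots,c_r\in\mathsf C^2$. By construction, the pullback of
$A_{\mu+\eps v}$ to $\Lambda_\mu$ has class $\sum_jv_jc_j$. A central lift of
$z$ makes a first-order deformation an extension of $T$-algebras, and the proof
of \eqref{eq:pullback} applies to these as well. So it suffices to show that
the $c_j$ generate $H^2_T(\Lambda_\mu,A_\mu)$ over $T$. Equivalently, the map
\[
 \mathsf C^2\big/\bigl(\partial\mathsf C^1+\textstyle\sum_j\C[H]c_j\bigr)
 \longrightarrow\mathsf C^3
\]
must be injective along $\mu$. By Lemma~\ref{lem:transfer}, we may assume that
$\mu$ is the germ of the test line.

Let $E'$ be an extension of $\Lambda_\mu$ by $A_\mu$, and lift $e$ to an
idempotent $e'$. Since $e$ kills $A_\mu$, we have $E'e'\cong\Lambda_\mu e$ and
$e'E'\cong e\Lambda_\mu$. By Lemma~\ref{lem:inj}, the ideal $E'e'E'$ injects
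into $\Lambda_\mu$. Hence $E'$ is the pullback of the extension $E=E'/E'e'E'$
of $A_\mu$ by $A_\mu$.

By Proposition~\ref{prop:test}(i), $E=A(\widetilde X)$ for some
$\widetilde X$. By part (ii) of that proposition, the central element $z\in E$
is the image of a lift of $z$ to $\widetilde R$. This lift makes $\widetilde X$
a deformation of $Y_0$ over $\C[z,\eps]/(\eps^2)$ extending $X$. By the
versality in (U1), it is induced by some $\mu+\eps v$ modulo any given power of
$z$. A fixed power of $z$ kills both $E$ and $A_{\mu+\eps v}$, so these
extensions of $T$-algebras are isomorphic. Thus $E'$ has class
$\sum_jv_jc_j$.
\end{proof}

\subsection{Polynomial arcs and proof of the smoothness theorem}
\label{ss:poly}

Consider a curve germ transverse to $D_\beta$ at a point of rank one. By (U3)
it gives the Atiyah flop, whose contraction algebra is $\C$. By (U4), the
pullback of $A_H$ to it is $\Mat_{|\beta|}(\C)$. As in \cite{KP,Bi}, it follows
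that the square presentation of $A_H$ has determinant
$\prod_\beta\delta_\beta^{|\beta|^2}$ up to a unit. So for any curve germ $b$
near $0$ which is not contained in $D$,
\begin{equation}\label{eq:length}
 \dim(b^*A_H)_z=\sum_\beta|\beta|^2\ord_z(\delta_\beta\circ b).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $\cM'\subset\cM_d$ be the closed subscheme defined by the minors of size
$d-\dim Z(A)+1$ of the map $a\mapsto[a,-]$. A deformation of $A$ over a local
ring is classified by $\cM'$ exactly when all central elements lift.

Let $P$ be the affine space of maps $\mu+v$, where $v$ is polynomial of degree
at most $k$, for a large $k\ge3$. Choose a basis for the resulting formal family
of algebras. By Proposition~\ref{prop:versal}(i), change of basis defines a map
of formal germs
\begin{equation}\label{eq:submersion}
 G\times P\longrightarrow\cM'.
\end{equation}
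The class of $A_{\mu+\eps v}$ depends on a fixed finite jet of $v$, so
\eqref{eq:submersion} is surjective on tangent spaces by
Proposition~\ref{prop:versal}(ii). Its source is smooth. Therefore $\cM'$ is
smooth at $[A]$ and \eqref{eq:submersion} is a smooth map. This proves the
equivalence of (ii) and (iii).

If $z^sA=0$, changing $\mu$ by a multiple of $z^{s+1}$ does not change $A$, by
Nakayama's lemma. For large $s$ it does not change the $n_\beta$ either. So we
may now assume that $\mu$ is polynomial. Choose a small disc $\DD$ such that
$\mu$ meets $D$ on $\overline\DD$ only at $0$, and shrink $P$ to a small ball
about $\mu$. The family is then holomorphic, with fibres
\[
 A_b=\prod_{z\in\DD}(b^*A_H)_z\qquad(b\in P),
\]
and $\delta_\beta\circ b$ has $n_\beta$ zeros in $\DD$. A general $b$ meets $D$
transversally at points of rank one, so $A_b\cong S$. The rank of the
commutator map is constant on $\cM'$ near $[A]$, whence $\dim Z(A)=N$ and
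$\overline{O_S}\subset\cM'$. Since $O_S$ is dense in the smooth germ of $\cM'$,
the two germs coincide.
\end{proof}

We keep the polynomial arc $\mu$, the disc $\DD$ and the ball $P$ from now on.
The germ $G\times P$ is smooth over both $B$ and $P$, and the two families of
algebras agree on it. We may therefore compute the branches of $\Delta$ on $P$.

\begin{example}\label{ex:singular}
Blow up the ideal $(u,x^2-y^3)$ in $uv=(x^2-y^3)(y^2-x^3)$. This is a flop of a
singular threefold, with $A=\C[x,y]/(x^2,y^2)$ and $S=\C^4$. The flat
deformation $x^2=y^2=0$, $yx=(1+t)xy$ is not commutative, so it leaves the
component $\overline{O_S}$. Hence $\cM_4$ is singular at $[A]$, and
condition~(ii) of Theorem~\ref{thm:smooth} is not automatic.
\end{example}

\section{The discriminant}\label{sec:disc}

\subsection{Fibres in codimension one}

Call an intersection of $b\in P$ with $D$ \emph{ordinary} if it is transverse
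and occurs at a point of rank one.

\begin{lemma}\label{lem:codim1}
Outside a closed analytic subset $P_{\rm bad}$ of codimension at least two,
each $b\in P$ has at most one non-ordinary intersection $z$, and it is of one
of the following kinds.
\begin{enumerate}[label=\rm(\alph*)]
\item The point $b(z)\in D_\beta$ has rank one, and the contact has order two.
Then $(b^*A_H)_z\cong\Mat_{|\beta|}(\C[x]/(x^2))$.
\item We have $b(z)=[\lambda]$, where $\Phi_\lambda$ is of type $A_2$ and
disjoint from $\Phi_J$, with simple roots of classes $\beta,\gamma$. Then
$(b^*A_H)_z\cong\Xi(|\beta|,|\gamma|)$.
\item The point $b(z)$ has rank two and is not as in {\rm(b)}. Then
$(b^*A_H)_z$ is semisimple.
\end{enumerate}
In {\rm(b)} and {\rm(c)}, the branches of $D$ at $b(z)$ are smooth and $b$ is
transverse to each of them.
\end{lemma}

\begin{proof}
Near $[\lambda]$, the space $H$ is the quotient of $\fh$ by the Weyl group of
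$\Phi_\lambda\cap\Phi_J$. At a point of $D$ of rank two there are four
possibilities:
\[
\begin{array}{c|c|c|c}
\Phi_\lambda&\Phi_\lambda\cap\Phi_J&\text{equations of the branches}
 &\text{curves}\\ \hline
A_1\times A_1&\emptyset&\alpha,\ \alpha'&\alpha,\ \alpha'\\
A_1\times A_1&\{\pm\rho\}&\alpha&\alpha\\
A_2&\{\pm\rho\}&\alpha(\alpha+\rho)&\alpha\\
A_2&\emptyset&\alpha,\ \alpha',\ \alpha+\alpha'&\alpha,\ \alpha'
\end{array}
\]
Each listed equation is a local coordinate on $H$. In the third row this holds
because $s_\rho$ interchanges the two factors.

Since $k\ge3$, we can prescribe the $2$-jet of $b$ at one point, or its $1$-jets
at two points. At a fixed $z$, a non-ordinary intersection imposes at least two
conditions. Each of the following imposes at least three: meeting a point of
rank at least three; tangency to a branch at a point of rank two; contact of
order at least three at a point of rank one. Letting one point vary, or two
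points in the case of two non-ordinary intersections, we obtain $P_{\rm bad}$.

In case (a), the algebra has dimension $2|\beta|^2$ by \eqref{eq:length}, and it
has one simple module, of dimension $|\beta|$, by (U4). This determines it. In
the first three rows of the table, \eqref{eq:length} equals the sum of the
squares of the dimensions of the simple modules, which proves (c).

In case (b), (U3) shows that the threefold is smooth and comes from an arc of
type $A_2$ with $J=\emptyset$ and $n_{(1,0)}=n_{(0,1)}=n_{(1,1)}=1$. Its basic
contraction algebra deforms to $\C\times\C\times\Mat_2(\C)$ with these dimension
vectors, so its Cartan matrix is
$\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. Let $a,a^*$ span
the off-diagonal Peirce spaces. The algebra is symmetric, so $aa^*$ and $a^*a$
are nonzero. They are nilpotent, so $aa^*a=a^*aa^*=0$. Thus the basic algebra
is $\Xi_0$, and (U4) gives the multiplicities.
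\end{proof}

\subsection{Irreducibility of the branches}

For a class $\beta$ put
\[
 \widetilde D_\beta=\{(\lambda,\alpha):\bar\alpha=\beta,\
 \alpha(\lambda)=0\}/W_J.
\]
By Lemma~\ref{lem:roots}(i), this is the quotient of one hyperplane
$\alpha^\perp$ by the stabilizer of $\alpha$ in $W_J$. That stabilizer is a
reflection group, so $\widetilde D_\beta$ is an affine space. The natural map
$\nu:\widetilde D_\beta\to H$ is the normalization of $D_\beta$. Define
\[
 P_\beta=\{(z,b,x)\in\DD\times P\times\widetilde D_\beta:\ b(z)=\nu(x)\}.
\]
Evaluation $\DD\times P\to H$ is a submersion, so $P_\beta$ is smooth. It is
finite of degree $n_\beta$ over $P$. It has a single point over $\mu$, and is
therefore connected.

\begin{lemma}\label{lem:normal}
The ramification divisor of $P_\beta\to P$ is normal.
\end{lemma}

\begin{proof}
It is the inverse image of
\[
 \Sigma=\{(x,v)\in\widetilde D_\beta\times\C^r:\ \det(d\nu_x,v)=0\}
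\]
under the submersion $(z,b,x)\mapsto(x,b'(z))$. By Serre's criterion, it
suffices to show that the singular locus of the hypersurface $\Sigma$ has
codimension at least three in $\widetilde D_\beta\times\C^r$. The equation is
linear in $v$, so $\Sigma$ is smooth wherever $\nu$ is an immersion.

Let $x=[\lambda,\alpha]$, and let $W'$ be the Weyl group of
$\Phi'=\Phi_\lambda\cap\Phi_J$. Near $x$, the map $\nu$ is
$\alpha^\perp/W'_\alpha\to\fh/W'$. The points where $\Phi'$ has rank $s$ have
codimension $s$ in $\widetilde D_\beta$, so we may assume that $s\le2$.
Components of $\Phi'$ orthogonal to $\alpha$ contribute an identity factor to
$\nu$. What remains is empty or has type $A_1$, $A_2$ or $A_1\times A_1$, and
$\alpha$ is minuscule on each component.

In the first three cases, the orbit $W'\alpha$ consists of one, two or three
independent linear forms, permuted by the full symmetric group. Their product is
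a coordinate on $\fh/W'$. So the image of $\nu$ near $x$ is smooth, and $\nu$ is
an immersion.

In the last case $\nu$ is, up to an identity factor,
$(s_1,s_2)\mapsto(s_1^2,s_2^2,s_1+s_2)$. The equation of $\Sigma$ is
\[
 2s_1s_2v_3-s_2v_1-s_1v_2=0,
\]
which is singular at $s_1=s_2=0$ only if $v_1=v_2=0$. This locus has
codimension four.
\end{proof}

\begin{proposition}\label{prop:branches}
The branches of $\Delta$ and their general fibres are those listed in
Theorem~\ref{thm:disc}.
\end{proposition}

\begin{proof}
The map $P_\beta\to P$ is ramified at the point over $\mu$ exactly when
$n_\beta\ge2$. In that case its ramification divisor is an irreducible germ, by
Lemma~\ref{lem:normal}. The image is an irreducible hypersurface germ
$\Delta_\beta\subset P$. A transverse intersection with a smooth branch is
unramified. So a point outside $P_{\rm bad}$ lies on $\Delta_\beta$ exactly when
it is of kind (a) with class $\beta$.

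If $\beta$, $\gamma$ and $\beta+\gamma$ are classes, choose $(\alpha,\alpha')$
as in Lemma~\ref{lem:roots}(ii), and put
\[
 P_{\beta,\gamma}=\{(z,b,\lambda)\in\DD\times P\times
 (\alpha^\perp\cap\alpha'^\perp):\ b(z)=[\lambda]\}.
\]
This is smooth of dimension $\dim P-1$, and finite over $P$ with one point over
$\mu$. Its image is an irreducible hypersurface germ $\Delta_{\beta,\gamma}$.
The pair $(\alpha,\alpha')$ is unique up to $W_J$. So a point outside
$P_{\rm bad}$ lies on $\Delta_{\beta,\gamma}$ exactly when it is of kind (b)
with classes $\beta,\gamma$.

All these hypersurfaces are distinct, because a point outside $P_{\rm bad}$ has
at most one non-ordinary intersection. The non-semisimple locus is the zero set
of the discriminant of the trace form, so it has pure codimension one. By
Lemma~\ref{lem:codim1} it has no further branches, and the general fibres are as
stated.
\end{proof}

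\subsection{Freeness and proof of the discriminant theorem}

Let $m_0$ be a general point of a branch of $\Delta\subset B$. Replace its
non-semisimple factor by the Morita equivalent version of $\C[x]/(x^2-t)$ or of
$\Xi_t$. This defines a curve $m_t$ in $\cM_d$, with $m_t\in O_S$ for $t\ne0$.
Let $\fg$ be the Lie algebra of $G$.

\begin{lemma}\label{lem:model}
Near $m_0$ there are holomorphic maps $g:B\to G$ and $t:B\to\C$ such that
$m=g(m)\cdot m_{t(m)}$ and $dt\ne0$. The cokernel of
$\cO_B\otimes\fg\to\Theta_B$ near $m_0$ is $\cO_B/(t)$.
\end{lemma}

\begin{proof}
Central idempotents and matrix units lift in a holomorphic family, so it is
enough to examine the basic non-semisimple factor. A deformation of
$\C[x]/(x^2)$ has the form $x^2=t$. In a deformation of $\Xi_0$, the
off-diagonal Peirce spaces are free of rank one. Thus $aa^*a=ta$ and
$a^*aa^*=t'a^*$, and computing $(aa^*)^2$ in two ways gives $t=t'$. This
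provides $g$ and $t$.

Let $\eta$ be the vector field $g\cdot\partial_tm_t$ on $B$. Differentiating
$m=g(m)\cdot m_{t(m)}$ shows that every vector field $\xi$ is congruent to
$dt(\xi)\eta$ modulo the image of $\cO_B\otimes\fg$. The orbit of $m_0$ is not
open in $B$, so $dt\ne0$ at $m_0$ and the cokernel is nonzero and cyclic. Giving
$x,a,a^*$ degree one produces a one-parameter subgroup $\chi$ of $G$ with
$\chi(s)\cdot m_t=m_{s^2t}$. Hence $t\eta$ lies in the image of
$\cO_B\otimes\fg$. The cokernel is therefore a quotient of $\cO_B/(t)$ supported
on all of $\{t=0\}$, and so equals it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Only the assertions about vector fields remain. The commutator map has constant
rank on $B$, so the inner derivations form a subbundle of $\cO_B\otimes\fg$ of
rank $d-N$. They act trivially, and we obtain a map
\[
 (\cO_B\otimes\fg)/\operatorname{Inn}(\A)\longrightarrow\Theta_B
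\]
of free modules of rank $\dim G-d+N=\dim O_S$. Its image consists of fields
tangent to $\Delta$. It is an isomorphism on $O_S$, and by
Lemma~\ref{lem:model} its determinant vanishes to order one along every branch
of $\Delta$. Saito's criterion \cite[Theorem~1.8]{Saito} states that $\dim B$
fields tangent to $\Delta$, whose determinant is a reduced equation of
$\Delta$, are a basis of all the fields tangent to $\Delta$.
\end{proof}

\section{The generic fibre}\label{sec:generic}

The field of meromorphic germs on $G\times P$ embeds in an iterated Laurent
series field over $K$, and likewise over the field of meromorphic germs on $P$.
Extension to a Laurent series field preserves fields, division algebras and
Galois groups. It therefore suffices to prove Theorem~\ref{thm:generic} on $P$.
In this section $\A$ and $K$ refer to $P$.

\subsection{Blocks and monodromy}

At the generic point of $D_\beta$, the module $A_H$ has length $|\beta|^2$, and
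its fibre already has that dimension, by Section~\ref{ss:poly}. So $A_H$
localizes there to a central simple algebra of degree $|\beta|$ over
$\C(D_\beta)$. Let $K_\beta$ be the field of meromorphic germs on $P_\beta$, and
let $S_\beta$ be the extension of this algebra to $K_\beta$. Since evaluation is
smooth, $P_\beta$ is the normalization of the reduced hypersurface
$\delta_\beta(b(z))=0$. It follows that
\begin{equation}\label{eq:blocks}
 \A\otimes K=\prod_\beta S_\beta,\qquad [K_\beta:K]=n_\beta.
\end{equation}

\begin{proposition}\label{prop:galois}
The monodromy group of $\coprod_\beta P_\beta\to P$ is
$\prod_\beta\mathfrak S_{n_\beta}$, for every sufficiently small ball $P$.
\end{proposition}

\begin{proof}
The branch locus is $\bigcup_\beta\Delta_\beta$. As $P$ is simply connected, the
fundamental group of its complement is generated by meridians around general
points of the $\Delta_\beta$. Over such a point, the smooth space
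$\coprod_\gamma P_\gamma$ has exactly one ramification point. This point lies on
$P_\beta$ and has local degree two. So the meridian acts as a transposition on
the fibre of $P_\beta$, and trivially on the other fibres. The monodromy group
is thus a product of subgroups of the $\mathfrak S_{n_\beta}$, each generated by
transpositions. Each is transitive, because $P_\beta$ is connected, and is
therefore the full symmetric group.
\end{proof}

\subsection{Indices and proof of the generic fibre theorem}

\begin{proposition}\label{prop:index}
The index of $S_\beta$ is two if $\beta\in2\Z^I$, and one otherwise.
\end{proposition}

\begin{proof}
The idempotent $e_i$ has reduced rank $\beta_i$ by (U4), so the index divides
every $\beta_i$. The exceptional curve over the generic point of $D_\beta$ is a
conic, and it becomes $\mathbb P^1$ over an extension of degree at most two.
There $H^0(\mathbb P^1,\cV\otimes\cO(-1))$ is a $\Lambda_H$-module killed by
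$e$. Since $\cV$ is globally generated, this module has dimension
$\deg\cV=|\beta|$. So the extension splits the algebra, and the index divides
two.

It remains to show that $S_\beta$ is not split when $\beta=2\gamma$. By
Lemma~\ref{lem:roots}(iii), $\gamma$ is a class. Let $(\alpha,\alpha')$ be the
pair defining $P_{\gamma,\gamma}$. By Lemma~\ref{lem:roots}(ii), some
$w\in W_J$ interchanges $\alpha$ and $\alpha'$. It acts on the connected
manifold $P_{\gamma,\gamma}$ by $\lambda\mapsto w\lambda$. The map
\[
 \pi:P_{\gamma,\gamma}\to P_\beta,\qquad
 (z,b,\lambda)\mapsto(z,b,[\lambda,\alpha+\alpha']),
\]
is $w$-invariant and finite onto a divisor.

Suppose that $S_\beta$ is split. A basis of its simple module generates, under
$\A\otimes\cO_{P_\beta}$, a torsion-free coherent sheaf $L$ of rank $|\beta|$.
After shrinking $P$, this sheaf is defined on $P_\beta$, and it is locally free
outside codimension two. Let $\Omega\subset P_{\gamma,\gamma}$ consist of the
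points $q=(z,b,\lambda)$ such that $b\notin P_{\rm bad}$ and $L$ is free at
$\pi(q)$. This is the complement of a proper analytic subset, so it is
connected. It is also $w$-invariant.

Take $q\in\Omega$. The maps from $P_\beta$ and $P_\gamma$ to $P$ are unramified
over $b$. By Lemma~\ref{lem:model} and the submersion \eqref{eq:submersion}, the
factor of $\A$ at $(z,b)$ is Morita equivalent to $\Xi_t$, where $t$ is a local
coordinate on $P$ defining $\Delta_{\gamma,\gamma}$. The two vertex modules of
$\Xi_t$ correspond to the two sheets of $P_\gamma$ through
$(z,b,[\lambda,\alpha])$ and $(z,b,[\lambda,\alpha'])$. This labels the vertices
by $\alpha$ and $\alpha'$, continuously in $q$.

Near $\pi(q)$, the sheaf $L$ corresponds to a representation of $\Xi_t$ of rank
$(1,1)$ which is generically simple. Its arrows are therefore functions with
$aa^*=t$. Since $t$ is a coordinate, exactly one of $a$ and $a^*$ is a unit. So
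along $t=0$ the fibre of $L$ has a simple socle, at a locally constant vertex.
Taking its label defines a locally constant function
$\Omega\to\{\alpha,\alpha'\}$. But $q$ and $wq$ have the same fibre of $L$ and
opposite labellings. This contradicts the connectedness of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The decomposition is \eqref{eq:blocks}. The Galois group of a finite cover of
germs is its local monodromy group, so Proposition~\ref{prop:galois} gives (i).
Proposition~\ref{prop:index} gives (ii).
\end{proof}

\section{Consequences for the \texorpdfstring{$E_6$}{E6} family}\label{sec:E6}

By \cite[Corollary~4.12 and Theorem~5.3]{Pan}, the algebra $A_p$ is the
contraction algebra of a smooth flop of one curve, with
\[
 (n_1,n_2,n_3)=\begin{cases}(6,3,1),&n=4,\\(7,n-1,1),&n\ge5.\end{cases}
\]
Here $B$ is the whole germ of $\cM_d$ \cite[Theorem~C]{KP}, so $\A$ induces every
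flat deformation of $A_p$. Theorems~\ref{thm:disc} and~\ref{thm:generic} give
the following strengthening of \cite[Theorems~1.1, 1.2 and~3.1]{Pan} over $\C$.

\begin{corollary}\label{cor:E6}
The versal deformation of $A_p$ has generic fibre
\[
 K_1\times Q\times\Mat_3(K).
\]
Here $K_1$ is a field of degree $n_1$ over $K$, and $Q$ is a quaternion division
algebra whose centre has degree $n_2$ over $K$. The Galois group is
$\mathfrak S_{n_1}\times\mathfrak S_{n_2}$. The non-semisimple fibres lie over a
free divisor with exactly four branches, whose general fibres are
\[
\begin{array}{c|l}
\Delta_1&\C[x]/(x^2)\times\C^{n_1-2}\times\Mat_2(\C)^{n_2}\times\Mat_3(\C)\\[1mm]
\Delta_2&\Mat_2(\C[x]/(x^2))\times\C^{n_1}\times\Mat_2(\C)^{n_2-2}
 \times\Mat_3(\C)\\[1mm]
\Delta_{1,1}&\Xi(1,1)\times\C^{n_1-2}\times\Mat_2(\C)^{n_2-1}
 \times\Mat_3(\C)\\[1mm]
\Delta_{1,2}&\Xi(1,2)\times\C^{n_1-1}\times\Mat_2(\C)^{n_2-1}.
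\end{array}
\]
\end{corollary}

\begin{remark}
For a flop of one curve of length $\ell$, the classes are $1,\dots,\ell$. So
$\Delta$ has $\lfloor\ell^2/4\rfloor+\#\{j:n_j\ge2\}$ branches. For smooth flops
of lengths $4$, $5$ and $6$, the GV invariants are $(6,5,2,1)$, $(8,6,4,2,1)$
and $(6,6,4,3,2,1)$ \cite[Proposition~E]{KP}. Their discriminants have $7$, $10$
and $14$ branches, respectively.
\end{remark}

\end{document}
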